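\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\title{A finite difference form of the Prym--Green conjecture for curves of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, with canonical
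bundle $K$. Given line bundles $L$ and $B$ on $C$, we write
$K_{p,q}(C,L,B)$ for the cohomology of the Koszul complex
$$\bigwedge^{p+1}H^0(L)\otimes H^0(BL^{q-1})\rightarrow
\bigwedge^{p}H^0(L)\otimes H^0(BL^{q})\rightarrow
\bigwedge^{p-1}H^0(L)\otimes H^0(BL^{q+1}),$$
and we omit $B$ when it is trivial. For a generic curve and $L=K$, these
groups are known by Voisin's theorems \cite{Vo1}, \cite{Vo2}. The
corresponding problem for a paracanonical bundle $L=K\otimes\eta$, with
$\eta\in J:=\Pic^0(C)$ nontrivial, is the subject of the Prym--Green
conjecture \cite{FL}, \cite{CEFS}. Farkas and Kemeny \cite{FK} proved it in
odd genus. In even genus it reads as follows.

\begin{conj}\label{PG}
Let $g=2m\geq6$, and let $(C,\eta)$ be a generic pair with $\eta$ of order
$\ell\geq2$. Then $K_{m-3,2}(C,K\otimes\eta)=0$.
\end{conj}

For $\ell=2$ this is false in genus $8$ \cite{CFVV} and in genus $16$
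\cite{Tr}, and it has been checked by computer in the other even genera up to
$30$ \cite{CEFS}, \cite{PW}. For large $m$ the vanishing is open even when
$\eta$ is a generic point of $J$.

This paper does not prove Conjecture \ref{PG} in any new genus. What we
prove are two deformed versions of it, which hold on every curve. They depend
on a parameter $\beta\in J$, and the conjecture corresponds to the limit
$\beta\rightarrow0$.

From now on $g=2m\geq6$, $\eta\neq0$, and
$$L=K\otimes\eta,\qquad L'=K\otimes\eta^{-1}.$$
We write $J$ additively when convenient. Let $C_d$ be the $d$-th symmetric
product, and let $C_d-C_d\subset J$ be the set of differences of two
effective divisors of degree $d$. The determinant $N_L$ of the tautological
bundle of $L$ on $C_m$ has space of sections $\bigwedge^mH^0(L)$. Consider the
difference map and its scheme-theoretic fibres
$$\delta:C_m\times C_m\rightarrow J,\quad (D,D')\mapsto\cO_C(D-D'),\qquad
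Z_\beta:=\delta^{-1}(\beta).$$
As $\delta$ is a surjection between irreducible varieties of dimension $g$,
the scheme $Z_\beta$ is finite for $\beta$ outside a closed subset of
codimension at least $2$.

When $C$ has no $g^1_m$ and $\beta$ tends to $0$ in a generic direction
$v\in H^0(K)^*$, the limit of $Z_\beta$ is the set $Z(v)$ of divisors of
degree $m$ whose span in canonical space contains $v$. We show in Proposition
\ref{limit} that $K_{m-3,2}(C,L)$ vanishes if no nonzero section of $N_L$
vanishes on $Z(v)$. Our main result solves this interpolation problem
completely before the limit is taken.

\begin{theo}\label{main}
Let $C$ be any smooth curve of genus $2m$, let $\eta\neq0$, and assume that
$Z_\beta$ is finite. The restriction map
$$\rho_\beta:\bigwedge^mH^0(L)\rightarrow H^0(Z_\beta,pr_1^*N_L)$$
is injective if and only if $\eta-\beta\notin C_{m-1}-C_{m-1}$. In that case
its cokernel is isomorphic to $\bigwedge^{m-1}H^0(L')$.
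\end{theo}

For $\beta=0$, the condition on $\eta-\beta$ says that every divisor of degree
$m-1$ imposes independent conditions on $L$. This is the secant condition of
Green and Lazarsfeld \cite{GL}, and it holds for the generic pair of each level
(Lemma \ref{torsion}). So for such a pair, $\rho_\beta$ is injective for all
$\beta$ near $0$ with finite fibre, including in genus $8$ and $16$. The known
failures of the conjecture appear only in the limit.

\begin{coro}\label{gale}
Assume that $Z_\beta$ is finite and reduced, and that
$\eta-\beta\notin C_{m-1}-C_{m-1}$. Evaluate $\bigwedge^mH^0(L)$ at the
divisors $D$ and $\bigwedge^mH^0(L')$ at the divisors $D'$, for the
$\binom{2m}{m}$ pairs $(D,D')\in Z_\beta$. The two resulting configurations of
vectors are Gale dual.
\end{coro}

Our second result deforms the Koszul group itself. Fix $p\in C$, and let
$x\subset C_d$ be the divisor $p+C_{d-1}$.

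\begin{theo}\label{koszul}
Let $C$ be any smooth curve of genus $2m$. Assume that $\eta\notin C-C$ and
$\eta+\beta\notin C_{m-2}-C_{m-2}$, and let $\cL$ be the line bundle
$N_{L'}(-x)\boxtimes\cO(x)$ on $C_m\times C_m$. Then
$$K_{m-3,2}(C,L,\beta)\cong R^1\delta_*\cL\otimes\mathbb{C}(\beta).$$
In particular, $K_{m-3,2}(C,L,\beta)=0$ if $Z_\beta$ is finite.
\end{theo}

Thus, for every base point free paracanonical bundle, the Prym--Green
vanishing holds with coefficients in $\beta$ outside an explicit subset of $J$
of codimension at least $2$. The point $\beta=0$ always belongs to this
subset, since $Z_0$ contains the diagonal.

The description of Koszul groups by determinant bundles is due to Voisin
\cite{Vo1}, and we use it in the form given for curves by Ein and Lazarsfeld
\cite{EL}. Difference varieties entered the subject in \cite{FMP}. The closest
earlier work is that of Truong \cite{Tr}, who uses the bundle $N_L$ on $C_m$
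to compare the Prym--Green groups of $L$ and $L'$. Our tool is the Fourier
transform of line bundles on symmetric products. This idea is due to Beilinson
and Polishchuk \cite{BP}, \cite{Po}, and for the structure sheaf it is a form
of the theta duality of Pareschi and Popa \cite{PP}.

Section 1 fixes the notation and treats the limit set $Z(v)$. In Section 2 we
derive the two theorems and the corollary from Proposition \ref{fourier},
which computes two Fourier transforms. That proposition is proved in Section 3.

\section{The case of the secant planes through a point}

Let $\cD\subset C\times C_d$ be the universal divisor. For a line bundle $B$ on
$C$, let $N_B$ be the determinant of the bundle on $C_d$ with fibres
$H^0(B_{\mid D})$, and let $B^{(d)}$ be the descent of $B^{\boxtimes d}$. One has
$$N_K=K_{C_d},\qquad N_{B\otimes B'}=N_B\otimes B'^{(d)},\qquad
\cO(x)=\cO_C(p)^{(d)}.$$
Since $N_B$ is the alternating part of the direct image of $B^{\boxtimes d}$,
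the K\"unneth formula gives
\begin{equation}\label{wedge}
R\Gamma(C_d,N_B)\cong\bigwedge^dR\Gamma(C,B).
\end{equation}
The same holds for a family of line bundles $B$. Here the $d$-th exterior power
of a complex $F^0\rightarrow F^1$ has the term
$\bigwedge^{d-j}F^0\otimes S^jF^1$ in degree $j$.

Assume that $\eta\notin C-C$. Then $H^1(L(-y))=0$ for every $y\in C$. So $L$ is
generated by sections, and the spaces $H^0(L(-y))$ form a bundle $M_L$ of rank
$2m-2$ and determinant $L^{-1}$. Applying (\ref{wedge}) to the family $L(-y)$,
we get
\begin{equation}\label{swap}
R\Gamma(C\times C_d,(B\boxtimes N_L)(-\cD))\cong
R\Gamma(C,B\otimes\bigwedge^dM_L).
\end{equation}
If $\eta+\beta\neq0$, then $H^1(L\otimes\beta)=0$. The exact sequence
$$0\rightarrow\bigwedge^{m-2}M_L\rightarrow\bigwedge^{m-2}H^0(L)\otimes\cO_C
\rightarrow\bigwedge^{m-3}M_L\otimes L\rightarrow0,$$
twisted by $L\otimes\beta$, then gives
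\begin{equation}\label{H1}
K_{m-3,2}(C,L,\beta)\cong H^1(C,L\otimes\beta\otimes\bigwedge^{m-2}M_L).
\end{equation}

For $v\in H^0(K)^*$, put
$$Z(v)=\{D\in C_m,\ v\ \mbox{vanishes on}\ H^0(K(-D))\}.$$
If $C$ has no $g^1_m$, then $C_m$ embeds in $\Pic^m(C)$, so $Z_0$ is the reduced
diagonal. The map $\delta$ then lifts to the blowups of the diagonal and of
$0\in J$, and $Z(v)$ is the fibre of the lift over $[v]$. This is the sense in
which $Z(v)$ is a limit of the $Z_\beta$.

\begin{prop}\label{limit}
Let $\eta\notin C-C$. If, for generic $v$, no nonzero section of $N_L$ vanishes
on $Z(v)$, then $K_{m-3,2}(C,L)=0$.
\end{prop}
{\bf Proof.} We have
$\bigwedge^{m-2}M_L^*\cong\bigwedge^mM_L\otimes L$. By (\ref{H1}), Serre duality
and (\ref{swap}),
$$K_{m-3,2}(C,L)^*\cong H^0(C\times C_m,(K\boxtimes N_L)(-\cD))
\subset H^0(K)\otimes H^0(N_L).$$
Let $s$ be an element of this subspace. Its value at $D\in C_m$ lies in
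$H^0(K(-D))\otimes N_{L\mid D}$. Hence the contraction $s(v)\in H^0(N_L)$
vanishes on $Z(v)$. By assumption $s(v)=0$ for generic $v$, so $s=0$. \cqfd

\begin{lemm}\label{torsion}
Let $\ell\geq2$. On a generic curve of genus $2m$, no point of order $\ell$ of
$J$ lies in $C_{m-1}-C_{m-1}$.
\end{lemm}
{\bf Proof.} Write such a point as $\cO_C(E-E')$, with $E$ and $E'$ disjoint of
degree $e$, where $1\leq e\leq m-1$. There is a map $C\rightarrow\mathbb{P}^1$
with fibres $\ell E$ and $\ell E'$. These two fibres contribute at least
$2(\ell e-e)$ to the ramification divisor, whose degree is $2g-2+2\ell e$. So
the map has at most $2g+2e\leq3g-2$ branch points in all. The curves carrying
such a map therefore depend on at most $3g-5$ moduli. \cqfd

\section{Proof of Theorems \ref{main} and \ref{koszul}}

In this section and the next, tensor products and duals $(\ )^\vee$ are derived.
For $\xi\in J$, let $T_\xi$ be the translation $A\mapsto A\otimes\xi^{-1}$ of
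$\Pic^d(C)$. Thus $T_\xi^*$ moves supports by $+\xi$. Let $P_\xi$ be the
translation invariant line bundle on $\Pic^d(C)$ whose pull-back to $C_d$ is
$\xi^{(d)}$. It has no cohomology when $\xi\neq0$.

Let $u:C_m\rightarrow\Pic^m(C)$ be the Abel map, and for $w=0,1$ put
$$\cA_w=Ru_*\cO(wx).$$
By Grothendieck duality, $\cA_w^\vee=Ru_*N_K(-wx)[-m]$. Let $F_w(\xi,\beta)$ be
the derived fibre at $\beta$ of the complex
$$R\delta_*\big(N_{K\otimes\xi}(-wx)\boxtimes\cO(wx)\big).$$
The subtraction map $\Pic^m(C)\times\Pic^m(C)\rightarrow J$ is smooth, and its
fibre over $\beta$ is the graph of $T_\beta$. By base change we get
\begin{equation}\label{fibre}
\begin{aligned}
F_w(\xi,\beta)&\cong
R\Gamma\big(Ru_*N_{K\otimes\xi}(-wx)\otimes T_\beta^*\cA_w\big)\\
&\cong R\mathrm{Hom}(\cA_w,T_\beta^*\cA_w\otimes P_\xi)[m].
\end{aligned}
\end{equation}
If $Z_\beta$ is finite, then $\delta$ is finite and flat over a neighbourhood
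of $\beta$. In that case $F_w(\xi,\beta)$ is the space of sections of the above
line bundle on $Z_\beta$, placed in degree $0$.

We shall compute (\ref{fibre}) on $Y:=\Pic^{m-1}(C)$. Let $\cB$ be the
Poincar\'e bundle on $C\times Y$ which is trivial on $p\times Y$, let $\pi$ be
the projection to $Y$, and put
$$\cE_w=R\pi_*(K(wp)\otimes\cB^{-1}),\qquad\cM=\mathcal{H}^0(\cE_1).$$
Consider also the maps and complexes
$$j_w:C_{m-1-w}\rightarrow Y,\quad E\mapsto\cO_C(E+wp),\qquad
\cR_w=Rj_{w*}\cO(wx).$$
Again by duality,
\begin{equation}\label{dualR}
\cR_w^\vee=Rj_{w*}N_K(-wx)[-m-1-w].
\end{equation}

\begin{prop}\label{fourier}
One has $\cR_0=\cO_Y/\cI$ for a sheaf of ideals $\cI$, and
$\cR_1\cong\mathcal{H}^1(\cE_1)$. There is an equivalence
$\Phi:D^b(\Pic^m(C))\rightarrow D^b(Y)$ with the following properties.
\begin{enumerate}
\item For $\xi,\beta\in J$, one has, functorially in $\cF$,
$$\Phi(T_\beta^*\cF\otimes P_\xi)\cong
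T_{\xi-\beta}^*\Phi(\cF)\otimes P_\xi^{-1}.$$
\item $\Phi(\cO)\cong\cO_Y$, $\Phi(\cA_0)\cong\cI^\vee$ and
$\Phi(\cA_1)\cong\cM^\vee$.
\end{enumerate}
\end{prop}

The proof is given in Section 3.

\vspace{0.3cm}

{\bf Proof of Theorem \ref{main}.} Put $\zeta=\eta-\beta$.

{\it First step.} We identify the cone of $\rho_\beta$. By (\ref{wedge}), the
bundle $N_L$ has no higher cohomology. So by (\ref{fibre}), the map
$\rho_\beta$ is obtained from the natural morphism $\cO\rightarrow\cA_0$ by
applying the functor
$$\cF\mapsto R\mathrm{Hom}(\cA_0,T_\beta^*\cF\otimes P_\eta)[m].$$
The equivalence $\Phi$ takes $\cO\rightarrow\cA_0$ to a nonzero element of
$\mathrm{Hom}(\cO_Y,\cI^\vee)=\mathrm{Hom}(\cI,\cO_Y)$. This space has dimension
$1$, because $\cI$ defines a subscheme of codimension $m+1\geq2$. Up to a
scalar, we thus obtain the first arrow of the triangle
$$\cO_Y\rightarrow\cI^\vee\rightarrow\cR_0^\vee[1].$$
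By Proposition \ref{fourier}, the cone of $\rho_\beta$ is therefore
\begin{equation}\label{cone}
R\Gamma(Y,\cI\otimes T_\zeta^*\cR_0^\vee\otimes P_\eta^{-1})[m+1].
\end{equation}

{\it Second step.} Assume that $\zeta\notin C_{m-1}-C_{m-1}$. Then the supports
of $\cR_0$ and $T_\zeta^*\cR_0$ are disjoint, so we may replace $\cI$ by
$\cO_Y$ in (\ref{cone}). As $P_\eta$ is translation invariant, (\ref{dualR}) and
(\ref{wedge}) identify the cone with
$$R\Gamma(C_{m-1},N_{L'})=\bigwedge^{m-1}H^0(L'),$$
placed in degree $0$. Hence $\rho_\beta$ is injective, with the stated cokernel.

{\it Third step.} For the converse, consider the irreducible variety of triples
$$(E,E',\beta)\in C_{m-1}\times C_{m-1}\times J$$
such that $Z_\beta$ is finite and $\eta:=\beta(E-E')$ is nontrivial. Over this
variety the maps $\rho_\beta$ form a morphism of vector bundles. The locus
where it is not injective is closed, so it suffices to treat a generic triple.

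For such a triple, $Z_\beta$ is reduced and $L(-E)$ is a generic line bundle of
degree $g-1+m$. Thus $U:=H^0(L(-E))$ has dimension $m$. For $(D,D')\in Z_\beta$
we have
$$L(-E-D)\cong K(-E'-D').$$
This bundle has a section, since $E'+D'$ is effective of degree $g-1$. So some
nonzero element of $U\subset H^0(L)$ vanishes on $D$. It follows that the line
$\bigwedge^mU$ lies in the kernel of $\rho_\beta$. \cqfd

{\bf Proof of Corollary \ref{gale}.} We have
$N_L\boxtimes N_{L'}=K_{C_m\times C_m}\otimes\delta^*P_\eta$, where $P_\eta$ is
transported to $J$ by a translation. Let $\alpha\in H^0(N_L)$ and
$\alpha'\in H^0(N_{L'})$. The trace of $\alpha\boxtimes\alpha'$ under $\delta$
is a section of $K_J\otimes P_\eta$, so it is zero. Evaluating at $\beta$ gives
$$\sum_{(D,D')\in Z_\beta}
\frac{\alpha(D)\,\alpha'(D')}{\mathrm{Jac}_\delta(D,D')}=0.$$
The two spaces of sections are thus orthogonal for a nondegenerate diagonal
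pairing on $Z_\beta$. Both restrict injectively, by Theorem \ref{main} applied
to $(\eta,\beta)$ and to $(-\eta,-\beta)$. Both have dimension
$\binom{2m-1}{m}$, which by the same theorem is half the length of $Z_\beta$.
So each is the annihilator of the other, and this is the definition of Gale
duality. \cqfd

{\bf Proof of Theorem \ref{koszul}.} Put $\xi=\eta+\beta$. The derived fibre of
$R\delta_*\cL$ at $\beta$ is $F:=F_1(-\eta,\beta)$. By (\ref{fibre}) and
Proposition \ref{fourier}, followed by a translation,
$$F\cong R\Gamma(Y,T_\xi^*\cM\otimes\cM^\vee\otimes P_\eta)[m].$$
The truncation triangle of $\cE_1$ and its dual are
\begin{equation}\label{trunc}
\cR_1[-2]\rightarrow\cM\rightarrow\cE_1,\qquad
\cE_1^\vee\rightarrow\cM^\vee\rightarrow\cR_1^\vee[2].
\end{equation}
The second one gives a triangle $F'\rightarrow F\rightarrow F''$, where
$$F'=R\Gamma(T_\xi^*\cM\otimes\cE_1^\vee\otimes P_\eta)[m],\qquad
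F''=R\Gamma(T_\xi^*\cM\otimes\cR_1^\vee\otimes P_\eta)[m+2].$$
Since $\xi\notin C_{m-2}-C_{m-2}$, the supports of $\cR_1$ and $T_\xi^*\cR_1$
are disjoint. Away from the support of $\cR_1$, the complex $\cE_1$ is the
vector bundle $\cM$.

{\it First step.} We show that $H^i(F')=0$ for $i>0$. By relative duality,
$\cE_1^\vee=R\pi_*(\cB(-p))[1]$. Hence
$R\Gamma(T_\xi^*\cE_1\otimes\cE_1^\vee\otimes P_\eta)$ is, up to a shift, the
cohomology of a line bundle on $C\times C\times Y$ whose restriction to
$(y,z)\times Y$ is $P_{\eta(z-y)}$. This restriction is never trivial, because
$\eta\notin C-C$. So this cohomology vanishes, and the first triangle in
(\ref{trunc}) gives
$$F'\cong R\Gamma(T_\xi^*\cR_1\otimes\cE_1^\vee\otimes P_\eta)[m-2].$$
The complex $\cE_1$ is a vector bundle near the support of $T_\xi^*\cR_1$. We
are therefore taking the cohomology of a sheaf whose support has dimension
$m-2$, and the claim follows.

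{\it Second step.} In $F''$ we may replace $T_\xi^*\cM$ by $T_\xi^*\cE_1$. The
pull-back of $\cB(-p)$ to $C\times C_{m-2}$ is $\cO(\cD)\otimes\cO(-x)$. Since
$K\otimes\xi=L\otimes\beta$, it follows that
$$Lj_1^*T_\xi^*\cE_1\cong
Rpr_{2*}\big(pr_1^*(L\otimes\beta)(-\cD)\big)\otimes\cO(x).$$
Using (\ref{dualR}), the projection formula and (\ref{swap}), we find
$$F''\cong R\Gamma\big(C\times C_{m-2},((L\otimes\beta)\boxtimes N_L)(-\cD)\big)
\cong R\Gamma(C,L\otimes\beta\otimes\bigwedge^{m-2}M_L).$$

By the first step, $H^i(F)=H^i(F'')$ for $i\geq1$. So $H^i(F)=0$ for $i\geq2$,
and $H^1(F)\cong K_{m-3,2}(C,L,\beta)$ by (\ref{H1}). By Nakayama's lemma, the
sheaves $R^i\delta_*\cL$ with $i\geq2$ vanish near $\beta$. Consequently
$H^1(F)=R^1\delta_*\cL\otimes\mathbb{C}(\beta)$, which proves the theorem. \cqfd

\section{Proof of Proposition \ref{fourier}}

Let $\Theta\subset\Pic^{g-1}(C)$ be the theta divisor, and let
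$\sigma:\Pic^m(C)\times Y\rightarrow\Pic^{g-1}(C)$ be the sum map. Define
$$\Phi(\cF)=Rpr_{2*}(pr_1^*\cF\otimes\sigma^*\cO(\Theta)).$$
After a choice of origins, the kernel differs from the Poincar\'e bundle of $J$
by line bundles pulled back from the two factors. So $\Phi$ is an equivalence,
by Mukai's theorem \cite{Mu}.

{\it First step.} We prove property 1. A change of variable gives
$\Phi(T_\beta^*\cF)\cong T_{-\beta}^*\Phi(\cF)$. Next,
$T_\xi^*\cO(\Theta)\cong\cO(\Theta)\otimes P_\xi$, since both sides pull back to
$N_{K\otimes\xi}$ on $C_{g-1}$. As $\sigma^*P_\xi=P_\xi\boxtimes P_\xi$, we obtain
$$T_\xi^*\Phi(\cF)\cong\Phi(\cF\otimes P_\xi)\otimes P_\xi.$$
These two isomorphisms are functorial, and together they give property 1.
Moreover $(\sigma,pr_2)$ is an isomorphism, so
$\Phi(\cO)=R\Gamma(\cO(\Theta))\otimes\cO_Y=\cO_Y$.

{\it Second step.} We express $\Phi(\cA_w)$ in terms of $\cE_w$. Let
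$\Lambda=\det\cE_0$. We also have $\Lambda\cong\det\cE_1$, because $\cB$ is
trivial along $p$. On $C_m\times Y$, the pull-back of $\cO(\Theta)$ is the
inverse of the determinant of cohomology of the family
$K\otimes\cB^{-1}(-\cD)$. The sequence of restriction to $\cD$ identifies it
with $\Lambda^{-1}\otimes N_{K\otimes\cB^{-1}}$. Twisting by $\cO(wx)$ and
applying (\ref{wedge}) over $Y$, we get
\begin{equation}\label{phiA}
\Phi(\cA_w)\cong\Lambda^{-1}\otimes\bigwedge^m\cE_w.
\end{equation}

{\it Third step.} Represent $\cE_w$ by a morphism of vector bundles
$\phi:F^0\rightarrow F^1$, of ranks $f+m+w$ and $f$, with $f\geq2$. By
(\ref{phiA}), the object $\Phi(\cA_w)^\vee$ is represented by a complex $\cG_w$
whose term in degree $-i$, for $0\leq i\leq m$, is
$$\Lambda\otimes\bigwedge^{m-i}F^{0*}\otimes S^iF^{1*}\cong
\bigwedge^{f+w+i}F^0\otimes S^iF^{1*}\otimes\det F^{1*}.$$
The differentials are the contractions with $\phi$. Thus
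$$\cG_0\rightarrow\cO_Y\qquad\mbox{and}\qquad
\cG_1\rightarrow F^0\rightarrow F^1$$
are the Eagon--Northcott complex and the Buchsbaum--Rim complex of the
respective morphisms $\phi$.

The locus where $\phi$ is not surjective is the image of $j_w$. It has
codimension $m+1+w$, which is the expected one. In this situation the first
complex resolves $\cO_Y/\cI$, where $\cI$ is the ideal of maximal minors, and
the second resolves $\mathrm{Coker}\,\phi$ (\cite{Ei}, Theorem A2.10). Hence
$\cG_0$ is quasi-isomorphic to $\cI$, and $\cG_1$ to $\mathrm{Ker}\,\phi=\cM$.
This proves property 2.

{\it Last step.} It remains to identify $\cR_w$. The fibre of
$\mathrm{Coker}\,\phi$ at $B\in Y$ is $H^0(B(-wp))^*$. So, in the bundle
$\mathbb{P}(F^1)$ of quotient lines of $F^1$, the zero scheme of
$F^0\rightarrow\cO(1)$ is $C_{m-1-w}$, and its codimension equals the rank of
$F^0$. The pull-back of $\cB(-wp)$ to $C\times C_{m-1-w}$ is
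$\cO(\cD)\otimes\cO(-x)$, so $\cO(1)$ restricts to $\cO(x)$.

Twist the Koszul resolution of this zero scheme by $\cO(w)$ and push it forward
to $Y$. This is Kempf's construction of the two complexes above (\cite{La},
Appendix B). They therefore represent $\cR_0$ and $\cR_1$. We conclude that
$\cR_0=\cO_Y/\cI$ and $\cR_1\cong\mathrm{Coker}\,\phi=\mathcal{H}^1(\cE_1)$. \cqfd

\end{document}
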